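\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\findemo}{\hfill $\Box$ \vspace{1.5ex}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A NON-ALGEBRAIC PATCHWORK WITH TWO PIECES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Brugall\'e showed that pseudoholomorphic patchworking can
place a curve of bidegree $(d,0)$ in $\Sigma_2$, for any $d\ge 3$, in a
fiberwise position that no real algebraic curve of this bidegree
occupies. We give a simpler proof. The patchwork has two explicit
pieces, the gluing is given by one formula, and the obstruction is that
an algebraic curve with $2d-1$ maximally tangent fibers has an equation
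with only two terms in $Y$.
\end{abstract}

\setlength{\parindent}{0mm}

\section{Introduction}

Viro's patchworking \cite{V1}, \cite{V2} builds a real algebraic curve
from pieces whose Newton polygons subdivide a given polygon. Suppose
that the cells of the subdivision are the domains of linearity of a
convex piecewise linear function $\nu$, and that the pieces are the
truncations to these cells of a real polynomial $\sum c_{ij}X^iY^j$.
Suppose also that the pieces are totally nondegenerate, that is, they
and their truncations to edges are nonsingular in $(\CC^*)^2$. Viro's
theorem says that, for small $t>0$, the real curve
$\sum c_{ij}t^{\nu(i,j)}X^iY^j=0$ is isotopic to the curve obtained by
gluing the charts of the pieces.

\vspace{2ex}
Itenberg and Shustin \cite{IS} extended the method to Gromov's
pseudoholomorphic curves \cite{Gro}. Fix a K\"ahler form on the ruled
surface $\Sigma_n$, anti-invariant under the complex conjugation
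$\conj$. A \textit{real pseudoholomorphic curve} is a $\conj$-invariant
$J$-holomorphic curve, where $J$ is a tame almost complex structure for
which $\conj$ is antiholomorphic and the exceptional section is
holomorphic. In this setting the pieces can be placed over successive
portions of the base and joined without disturbing their tangencies with
the fibers. The result is a \textit{patchworked} curve: its isotopy type
is given by the glued charts, and its position with respect to the
pencil $\cL$ of real fibers is read off the pieces.

\vspace{2ex}
Two curves are \textit{$\cL$-isotopic} if one is carried to the other by
an isotopy of $\RR\Sigma_n$ which sends fibers to fibers and preserves
the local intersection multiplicities of the curve with the fibers. A
smooth curve is \textit{$\cL$-singular} if some fiber has a non-ordinary
tangency, or more than one tangency, with it.

\vspace{2ex}
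Pseudoholomorphic curves with a non-algebraic fiberwise position appear
for instance in the work of Orevkov and Shustin \cite{OS}. Bertrand and
Brugall\'e showed in \cite{BB1} that generic trigonal patchworks give no
such curves, and then found the first patchworked examples in
\cite{BB2}. More recently, Orevkov \cite{O2} found a combinatorial
patchwork of a plane quartic which is non-algebraic in another sense,
namely relative to the three coordinate lines. This note gives a new
proof of the main result of \cite{BB2}.

\begin{thm}[Bertrand--Brugall\'e]\label{main}
Let $d\ge 3$. There is a smooth $\cL$-singular patchworked real
pseudoholomorphic curve of bidegree $(d,0)$ in $\Sigma_2$ to which no
real algebraic curve of bidegree $(d,0)$ is $\cL$-isotopic.
\end{thm}

From \cite{BB2} we keep the idea of playing maximal tangencies against
the degrees of the coefficients of an equation with no $Y^{d-1}$ term.
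The proof there uses four tangent fibers and two totally real fibers.
These must come in a suitable order, so that a lemma on the sign of the
coefficient of $Y^{d-2}$ gives this coefficient a fifth root. Arranging
them takes six pieces, two of which come from perturbing a reducible
singular curve.

\vspace{2ex}
We use instead the $2d-1$ tangent fibers supplied by a single piece
$Y^d=q(X)$. They kill all the intermediate coefficients at once, so that
neither the sign lemma nor the order of the fibers is needed. The only
other piece is the graph of a polynomial. Moreover, where \cite{BB2}
appeals to the gluing theorem of \cite{IS}, we can write the glued curve
down. It is a small non-holomorphic perturbation of an algebraic curve
which stays holomorphic near the special points. This device is
standard; see for example \cite[Section 1]{O1}.

\vspace{2ex}
Proposition \ref{pseudo} gives the curve, and Proposition \ref{alg}
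gives the obstruction.

\section{Rational ruled surfaces}

Let $E$ be the exceptional section of $\Sigma_n$. Its complement is
covered by two copies of $\CC^2$, with coordinates $(x,y)$ and
$(1/x,y/x^n)$. The fibers are the curves $x=\mathrm{const}$, and each of
them meets $E$ at $y=\infty$. A curve has \textit{bidegree} $(d,0)$ if
it is homologous to $d$ times the section $y=0$. A real algebraic curve
of this bidegree has an equation
\begin{equation}\label{eq}
a_0Y^d+a_1(X,Z)Y^{d-1}+\dots+a_d(X,Z)=0,
\end{equation}
where $a_j$ is a real binary form of degree $nj$, possibly zero. The
curve contains $E$ exactly when the constant $a_0$ is zero. We call a
fiber \textit{maximally tangent} to a curve of bidegree $(d,0)$ if they
have intersection multiplicity $d$ at some point.

\section{Proof of the main Theorem}

Let $d\ge 3$ and $q(X)=X\prod_{i=1}^{2d-1}(1-X/i)$. The two pieces are
$$
P=(Y-1)(Y-2)\cdots(Y-d)-X
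\qquad\text{and}\qquad
Q=Y^d-q(X).
$$
Their Newton polygons are shown in Figure \ref{patch}, and both have
truncation $Y^d-X$ on the common edge. They are totally nondegenerate,
because $P(0,Y)$ and $q(X)$ have simple roots. The first piece has $d$
real points on the fiber $x=0$. The second is maximally tangent to the
fibers $x=1,\dots,2d-1$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.7cm]
\draw (0,0)--(6,0)--(0,3)--cycle;
\draw (0,3)--(1,0);
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[below] at (6,0) {$2d$};
\node[left] at (0,3) {$d$};
\node at (0.35,0.8) {$P$};
\node at (2.2,0.8) {$Q$};
\end{tikzpicture}
\caption{The patchwork.}
\label{patch}
\end{figure}

Since $q'(0)=1$, we can fix $r>0$ such that $q$ is injective on the disc
$|x|<3r$. In particular $0$ is the only root of $q$ in this disc. Let
$\chi:\CC\to[0,1]$ be a smooth function of $|x|$, equal to $1$ for
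$|x|\le r$ and to $0$ for $|x|\ge 2r$. For $t>0$, let $\Gamma$ be the
closure in $\Sigma_2$ of the zero set of
$$
G(x,y)=\prod_{k=1}^d\bigl(y-kt\chi(x)\bigr)-q(x).
$$

\begin{prop}\label{pseudo}
For small $t$, the set $\Gamma$ is a smooth real pseudoholomorphic curve
of bidegree $(d,0)$, patchworked from $P$ and $Q$. Moreover,
\begin{itemize}
\item the $2d-1$ fibers $x=1,\dots,2d-1$ are maximally tangent to
  $\Gamma$,
\item the fiber $x=0$ contains exactly $d$ real points of $\Gamma$.
\end{itemize}
\end{prop}

\textit{Proof. }The two listed properties hold because $G(i,y)=y^d$ for
$i=1,\dots,2d-1$, and $G(0,y)=\prod_k(y-kt)$.

\vspace{1ex}
\textit{The curve is smooth.} As $q$ has $2d$ simple roots, $Q$ defines
a nonsingular curve $C$ of bidegree $(d,0)$ in $\Sigma_2$. The function
$G$ is monic in $y$, equals $Q$ for $|x|\ge 2r$, and tends to $Q$ with
its derivatives on compact sets as $t\to0$. Hence $\Gamma$ is a smooth
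surface $C^1$-close to $C$, and has the same bidegree. It is
$\conj$-invariant since $G\circ\conj=\overline G$.

\vspace{1ex}
\textit{The curve is pseudoholomorphic.} The function $G$ is holomorphic
except over the annulus $K=\{r\le|x|\le 2r\}$, where $q$ does not
vanish. Let $\rho(y)$ be a smooth real function of $|y|$, with compact
support in $\CC^*$, equal to $1$ near the compact set
$\{y \mid y^d\in q(K)\}$. For small $t$ we have $\rho=1$ on the part of
$\Gamma$ over $K$. On $K\times\supp\rho$, the partial derivative $G_y$
tends uniformly to $d\,y^{d-1}\neq0$, and $G_{\bar x}$ tends uniformly
to $0$. Thus
$$
\mu=\rho\,G_{\bar x}/G_y,
$$
extended by zero outside $K\times\supp\rho$, is smooth and tends
uniformly to $0$.

Let $J$ be the almost complex structure for which the forms $dx$ and
$dy+\mu\,d\bar x$ are $\CC$-linear. It is standard outside a fixed
compact subset of $\CC^2$, so it extends to $\Sigma_2$, and $E$ and all
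fibers are $J$-holomorphic. It is tame for small $t$, since tameness is
an open condition. As $\mu\circ\conj=\overline\mu$, the map $\conj$ is
$J$-antiholomorphic. Finally, at each point of $\Gamma\cap\CC^2$ the
form
$$
dG=G_x\,dx+G_y\,(dy+\mu\,d\bar x)
$$
is $\CC$-linear for $J$. So its kernel, the tangent plane to $\Gamma$,
is $J$-invariant.

\vspace{1ex}
\textit{The curve is the patchwork of $P$ and $Q$.} Over $|x|\ge 2r$ it
is the piece $Q$. Over $|x|<3r$, use the real coordinates
$(u,v)=(q(x)/t^d,\,y/t)$, which respect the fibers and both axes. Over
$|x|\le r$ we have $G=t^dP(u,v)$, so that $\Gamma$ is the piece $P$, on
a region which exhausts the $(u,v)$-plane as $t\to 0$. Over $K$ the two
pieces are joined by a collar close to their common truncation $v^d=u$.
This collar is tangent to no fiber, because $G_y\ne0$ on it.

To compare $\Gamma$ with the glued charts, replace $\chi$ by
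$(1-s)\chi+s$, for $s\in[0,1]$. The resulting real curves are all
$C^1$-close to $C$ in both coordinate charts of $\Sigma_2\setminus E$.
Like $C$, they are therefore smooth, disjoint from $E$, and transverse
to $y=0$ and to $x=\infty$. They all cross $x=0$ transversally at the
points $(0,kt)$. This isotopy ends at the curve
$\prod_k(y-kt)=q(x)$, which is Viro's patchwork of $P$ and $Q$ for
$\nu(i,j)=\max(0,\,d-di-j)$.\findemo

\begin{prop}\label{alg}
Let $A$ be a real algebraic curve of bidegree $(d,0)$ in $\Sigma_2$,
possibly singular or reducible, with $2d-1$ maximally tangent fibers.
Then a real fiber not contained in $A$ contains at most two real points
of $A$.
\end{prop}

\textit{Proof. }Write $A$ as in (\ref{eq}). If $a_0\ne0$, the real
substitution $Y\mapsto Y-a_1/(da_0)$ lets us assume that $a_1=0$. On a
maximally tangent fiber the equation becomes $a_0(Y-c)^d$, and $a_1=0$
forces $c=0$. If $a_0=0$, then $A$ contains $E$, so the $d$-fold root on
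such a fiber is $Y=\infty$, and the equation becomes a constant.

In both cases $a_1,\dots,a_{d-1}$ vanish at $2d-1$ points of $\CC P^1$.
Their degrees are at most $2d-2$, so they are zero, and the equation of
$A$ is $a_0Y^d+a_d(X,Z)=0$. A nonzero real polynomial $aY^d+b$ has at
most two distinct roots in $\RR\cup\{\infty\}$.\findemo

\textit{Proof of Theorem \ref{main}. }Since $d\ge 3$, the maximal
tangencies of $\Gamma$ are not ordinary, so $\Gamma$ is $\cL$-singular.
A real algebraic curve of bidegree $(d,0)$ which is $\cL$-isotopic to
$\Gamma$ would have $2d-1$ maximally tangent fibers, and exactly
$d\ge 3$ real points on some other real fiber. This contradicts
Proposition \ref{alg}.\findemo

\section{Concluding remarks}

\begin{enumerate}
\item As in \cite{BB2}, the subdivision is convex, and it is only the
  position of $\Gamma$ with respect to $\cL$ that is non-algebraic. The
  isotopy from $\Gamma$ to Viro's algebraic curve keeps the $d$ real
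  points on $x=0$ but destroys the maximal tangencies.

\item Proposition \ref{pseudo} and its proof hold in $\Sigma_n$ for all
  $n\ge1$, with $2d$ replaced by $nd$. For $n\ge 2$ so does Proposition
  \ref{alg}, because $n(d-1)<nd-1$. Hence Theorem \ref{main} holds in
  $\Sigma_n$ for $n\ge2$ and $d\ge3$, as stated in the final section of
  \cite{BB2}.

\item In $\Sigma_1$, the $d-1$ maximally tangent fibers still kill
  $a_1,\dots,a_{d-2}$. By Rolle's theorem, a nonzero real polynomial
  $aY^d+bY+c$ has at most three distinct roots in $\RR\cup\{\infty\}$.
  So Theorem \ref{main} holds in $\Sigma_1$ for all $d\ge4$. The range
  announced in \cite{BB2} is $d\ge5$.
\end{enumerate}

\end{document}
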